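\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{The strong homotopy algebra of a subcomplex:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Merkulov's theorem, which puts an explicit
$A_\infty$-structure on a subcomplex of a differential associative
superalgebra. The higher products are introduced by a linear recursion
on the ambient algebra. Four one-line computations then yield both
Merkulov's formula, with its signs, and the higher associativity
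conditions. The only tools are associativity and two Leibniz rules.
\end{abstract}

\section{Introduction}

Strong homotopy algebras go back to Stasheff's work on $H$-spaces
\cite{St}. Many of those met in practice come from a differential
algebra $(V,d)$ and a subcomplex $W$ which is not closed under
multiplication. Merkulov \cite[Theorem 3.4]{Me} showed that any odd
operator $Q$ with $(\Id-[d,Q])V\subset W$ determines explicit higher
products on $W$. His proof rests on two families of identities, each
obtained by expanding multiple sums and running an induction.

Several other proofs of this and of closely related statements are
known. They use the perturbation lemma \cite{GLS,HK}, sums over trees
\cite{KS}, direct induction \cite{Ma,Ko}, or obstruction theory
\cite{Ka,Pe}. The most economical one we know is due to Dotsenko,
Shadrin and Vallette \cite[Sect.~8]{DSV}. They let a group of formal
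automorphisms act on the homotopy algebra structures of $V$, and obtain
the new products from the old ones by this action.

In this note we prove Merkulov's theorem without any of these devices.
We take from \cite{DSV} the idea of working on the whole of $V$. There
the equation for an $A_\infty$-morphism with linear term $\Id$ can
simply be solved for the unknown products, with no obstruction to
check. The Leibniz rule shows at once that the solution is given by
Merkulov's formula. The higher associativity conditions then come down
to the fact that $d$ commutes with $\Id-[d,Q]$.

Sect.~2 fixes the notation. Sect.~3 contains the complete proof,
followed by a comparison with earlier ones. In Sect.~4 we recover the
applications to K\"ahler manifolds found in \cite{Me}.

\section{Strong homotopy algebras as series}

In Sects.~2 and 3 the ground field is arbitrary. A tilde denotes
parity, and tensor products of maps obey the Koszul rule,
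\[
(a\ot b)(u\ot v)=(-1)^{\tilde b\tilde u}\,a(u)\ot b(v),\qquad
(a\ot b)(g\ot h)=(-1)^{\tilde b\tilde g}\,ag\ot bh .
\]

A \emph{series} on a superspace $V$ is a formal sum
$a=a_1+a_2+\cdots$ of linear maps $a_p\colon V^{\ot p}\to V$. A
homogeneous map $a$ of arity $p$ is given the \emph{weight}
$|a|:=\tilde a+p \bmod 2$. A series is called even or odd if all its
components have weight $0$ or weight $1$, respectively.

For a series $a$ and an even series $m$, the \emph{insertion} of $m$
into $a$ is the series
\begin{equation}\label{ins}
a\{m\}:=\sum_{j,t\ge 0,\ l\ge 1}(-1)^{j+lt}\,
a_{j+1+t}\bigl(\Id^{\ot j}\ot m_l\ot \Id^{\ot t}\bigr).
\end{equation}
The sum is finite in each arity, and it has weight $|a|+1$. For any
linear operator $L\colon V\to V$ we clearly have
\begin{equation}\label{triv}
L\{m\}=Lm,\qquad (La)\{m\}=L\,(a\{m\}).
\end{equation}

A \emph{strong homotopy algebra}, or $A_\infty$-\emph{algebra}, is a
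superspace with an even series $\mu$ such that
\begin{equation}\label{id}
\mu\{\mu\}=0 .
\end{equation}
The components of (\ref{id}) are exactly the higher order associativity
conditions of \cite{Me}. Indeed, put $k=j+1+t$ and evaluate on
$v_1\ot\cdots\ot v_n$. Modulo $2$, the exponent of the sign becomes
$l(\tilde v_1+\cdots+\tilde v_j)+j(l-1)+(k-1)l$, as it is there.

\section{The $A_\infty$-algebra of a subcomplex}

Let $V$ be an associative superalgebra with multiplication
$\pi\colon V\ot V\to V$ and an odd derivation $d$ of square zero. Let
$W\subset V$ be a subcomplex.

\begin{assumption}\label{ass}
We are given an odd operator $Q\colon V\to V$ such that
$P:=\Id-dQ-Qd$ maps $V$ into $W$.
\end{assumption}

Nothing else is required of $Q$ or $P$. Note that $dP=d-dQd=Pd$.

Starting from $f_1:=\Id$, define maps $V^{\ot n}\to V$ for $n\ge2$ by
\begin{equation}\label{rec}
\la_n:=-\sum_{\substack{p+q=n\\ p,q\ge1}}(-1)^{p}\,\pi(f_p\ot f_q),
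\qquad f_n:=-Q\la_n .
\end{equation}
The series $\la=\la_2+\la_3+\cdots$ is even and $f=f_1+f_2+\cdots$ is
odd. On elements, with the convention $Q\la_1=-\Id$, this is Merkulov's
recursion\footnote{The range of summation is misprinted as $k+l=n+1$ in
the preprint of \cite{Me}. The number of arguments, and the examples
given there, show that $k+l=n$ is meant.}
\[
\la_n(v_1,\ldots,v_n)=-\sum_{p+q=n}
(-1)^{p+(q-1)(\tilde v_1+\cdots+\tilde v_p)}\,
Q\la_p(v_1,\ldots,v_p)\cdot Q\la_q(v_{p+1},\ldots,v_n).
\]

For homogeneous maps $a$ and $b$ of arities $p$ and $q$ put
\[
a*b:=-(-1)^{p|b|}\,\pi(a\ot b),
\]
and extend this product bilinearly to series. Weights add under $*$,
and (\ref{rec}) reads
\begin{equation}\label{fl}
\la=f*f,\qquad f=\Id-Q\la .
\end{equation}

\begin{lemma}\label{rules}
The product $*$ is associative, and for every even series $m$
\begin{align*}
d(a*b)&=da*b+(-1)^{|a|}\,a*db,\\
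(a*b)\{m\}&=a*(b\{m\})+(-1)^{|b|}\,(a\{m\})*b .
\end{align*}
\end{lemma}

\begin{proof}
Let $a$ and $b$ have arities $p$ and $q$. Since $\pi$ is associative,
both $(a*b)*c$ and $a*(b*c)$ equal
$(-1)^{p|b|+p|c|+q|c|}\,\pi(\pi\ot\Id)(a\ot b\ot c)$.

The first formula follows from
$d\pi(a\ot b)=\pi(da\ot b)+(-1)^{\tilde a}\pi(a\ot db)$ and
$|db|=|b|+1$.

In the second formula $m_l$ is inserted either into $b$ or into $a$.
Each side is therefore a signed sum of the terms below, where
$g=\Id^{\ot j}\ot m_l\ot\Id^{\ot t}$. The exponents of the signs are
\[
\begin{array}{c|c|c}
\text{term}&\text{left side}&\text{right side}\\ \hline
-\pi(a\ot bg)& p|b|+(p+j)+lt & p(|b|+1)+j+lt\\
-\pi(ag\ot b)& p|b|+j+l(t+q)+l\tilde b & |b|+(p+l-1)|b|+j+lt
\end{array}
\]
and they agree, because $|b|=\tilde b+q$.
\end{proof}

\begin{theorem}[Merkulov]\label{main}
Under Assumption~\ref{ass}, the maps
\[
\mu_1:=d,\qquad \mu_n:=P\la_n\quad(n\ge2)
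\]
make $W$ into an $A_\infty$-algebra.
\end{theorem}

\begin{proof}
Define an even series $m$ on $V$ by
\begin{equation}\label{def}
m=df+\la+Q\la\{m\}.
\end{equation}
This is a recursive definition: $\la$ begins in arity $2$, so the
component of arity $n$ on the right involves only $m_1,\ldots,m_{n-1}$.

Inserting $m$ into $f=\Id-Q\la$ and using (\ref{triv}), we get
\begin{equation}\label{one}
f\{m\}=m-Q\la\{m\}=df+\la .
\end{equation}
Next insert $m$ into $\la=f*f$. As $f$ is odd and $f*\la=\la*f$ by
associativity, Lemma~\ref{rules} gives
\begin{equation}\label{two}
\la\{m\}=f*(df+\la)-(df+\la)*f=f*df-df*f=-d\la .
\end{equation}
Since $df=d-dQ\la$, the definition (\ref{def}) now becomes
\begin{equation}\label{three}
m=d-dQ\la+\la-Qd\la=d+P\la .
\end{equation}
Hence, by (\ref{triv}), (\ref{two}) and $d^2=0$,
\begin{equation}\label{four}
m\{m\}=dm+P\la\{m\}=dP\la-Pd\la=0 .
\end{equation}
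By (\ref{three}) the components of $m$ are the maps $\mu_n$, and by
(\ref{four}) they satisfy (\ref{id}) on $V$. They restrict to $W$
because $dW\subset W$ and $PV\subset W$.
\end{proof}

The proof gives a little more. Equation (\ref{one}), that is
$f\{\mu\}=df+f*f$, says that $f$ restricts to an $A_\infty$-morphism
$W\to V$ extending the inclusion.

\medskip

The ingredients are classical. Up to sign, $*$ and (\ref{ins}) are
Gerstenhaber's cup and composition products \cite{Ge}. Equation
(\ref{one}) is the twisting cochain equation, and (\ref{two}) is the
Bianchi identity that goes with it. Such equations, together with
recursions like (\ref{fl}), underlie the constructions of Chen
\cite{Ch}, Kadeishvili \cite{Ka}, and Gugenheim and Stasheff \cite{GS};
see \cite{Hu,JL} for their history. What we contribute is the order of
the argument, in which (\ref{def}) is the definition and the formula
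for the products is a consequence. This saves the following work.

The direct proofs start from the formula $\mu=d+P\la$ and must then
establish (\ref{two}) by induction. In \cite{Me}, identity (\ref{two})
is the sum of Lemmas 3.2 and 3.3. In \cite{Ma} it appears as the
identity for the p-kernel, with details supplied in \cite{Ko}. The
proof by trees \cite{KS} replaces the induction by an expansion of
$\la_n$ and a cancellation of terms along edges. Kadeishvili's method
\cite{Ka,Pe} builds $f_n$ and $m_n$ together on the smaller complex,
and must check at each stage that a certain expression is a cycle. Here
(\ref{one}) holds by construction, so (\ref{two}) follows in all
arities at once.

The closest argument is that of \cite[Sect.~8]{DSV}. It is written for
deformation retracts in characteristic zero, although its central
computation does not depend on these restrictions. In its terms, $f$ is
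the inverse of the formal automorphism $\Id+Q\pi$, and $m$ is a gauge
transform of $d+\pi$. Our (\ref{three}) corresponds to the evaluation
of that transform. This evaluation is short, but it presupposes the
substitution product of series, its associativity and inverses, and the
fact that the resulting action preserves (\ref{id}). One may instead
obtain these from the description of morphisms and coderivations of the
tensor coalgebra on the suspension of $V$, and then convert the signs.
The proof above needs neither route. It never substitutes one series
into all the arguments of another, and it uses no identity for iterated
insertions. The invariance of (\ref{id}) is replaced by the single line
(\ref{four}). These comparisons concern Theorem~\ref{main} only;
several of the papers cited also transfer more general structures.

\section{The $A_\infty$-algebras of K\"ahler geometry}

The three examples below, including the choices of $Q$, are those of
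\cite[Sect.~4]{Me}. In each case only the hypotheses of
Theorem~\ref{main} have to be checked.

\paragraph{4.1. Facts from Hodge theory.}
We use the following results from \cite[Ch.~0]{GH}. Let $M$ be a
compact K\"ahler manifold, let $\Lambda$ be the adjoint of
multiplication by the K\"ahler form, and put $d_c=i(\p-\bp)$. Then
\[
[\Lambda,d]=d_c^*,\qquad [\Lambda,\bp]=-i\p^* .
\]
In particular $d$ anticommutes with $d_c^*$, and $\bp$ with $\p^*$. For
$D=d_c$ or $D=\p$, the Green operator $G_D$ commutes with $\p$, $\bp$
and their adjoints, and
\[
\Id=H+DG_DD^*+D^*G_DD .
\]
Here $H$ is the projection onto harmonic forms, which are annihilated
by $D$ and $D^*$.

\paragraph{4.2. The de Rham algebra.}
Let $(V,d)$ be the algebra of real forms on $M$, with the subcomplex
$W=\Ker d_c^*$, and let $Q=d_cG_{d_c}\Lambda$. Then
$dQ+Qd=d_cG_{d_c}[\Lambda,d]=d_cG_{d_c}d_c^*$. Hence
$P=H+d_c^*G_{d_c}d_c$ takes values in $W$, and $W$ is an
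$A_\infty$-algebra. If $\alpha$ and $\beta$ are harmonic, then
$\alpha\wedge\beta$ is $d_c$-closed, so
$\mu_2(\alpha,\beta)=H(\alpha\wedge\beta)$ is harmonic.

\paragraph{4.3. The Dolbeault algebra.}
Let $(V,\bp)$ be the algebra of complex forms, with the subcomplex
$W=\Ker\p^*$, and let $Q=i\p G_\p\Lambda$. Then
$\bp Q+Q\bp=i\p G_\p[\Lambda,\bp]=\p G_\p\p^*$. Hence
$P=H+\p^*G_\p\p$, and both conclusions of 4.2 hold again.

\paragraph{4.4. The Calabi--Yau case.}
Suppose that $M$ has a holomorphic volume form. Let $(V,\bp)$ be the
algebra of $(0,\bullet)$-forms with values in the exterior algebra of
the holomorphic tangent bundle. Contraction with the volume form
identifies the complex $(V,\bp)$ with the complex of 4.3, up to a shift
of parity. We use it to carry $\p$, $\p^*$, $G_\p$, $H$ and $\Lambda$
over to $V$. Take the subcomplex $W=\Ker\p$ and $Q=-i\Lambda G_\p\p$.
Then $\bp Q+Q\bp=i[\Lambda,\bp]G_\p\p=\p^*G_\p\p$. Hence
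$P=H+\p G_\p\p^*$ takes values in $W$, and Theorem~\ref{main} gives the
third $A_\infty$-algebra.

{\small
\begin{thebibliography}{99}

\bibitem{Ch} K.-T.~Chen, \emph{Iterated path integrals},
Bull.\ Amer.\ Math.\ Soc.\ {\bf 83} (1977), 831--879.

\bibitem{DSV} V.~Dotsenko, S.~Shadrin and B.~Vallette,
\emph{Pre-Lie deformation theory},
Mosc.\ Math.\ J.\ {\bf 16} (2016), 505--543; arXiv:1502.03280.

\bibitem{Ge} M.~Gerstenhaber,
\emph{The cohomology structure of an associative ring},
Ann.\ of Math.\ {\bf 78} (1963), 267--288.

\bibitem{GH} P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem{GLS} V.K.A.M.~Gugenheim, L.~Lambe and J.~Stasheff,
\emph{Perturbation theory in differential homological algebra II},
Illinois J.\ Math.\ {\bf 35} (1991), 357--373.

\bibitem{GS} V.K.A.M.~Gugenheim and J.~Stasheff,
\emph{On perturbations and $A_\infty$-structures},
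Bull.\ Soc.\ Math.\ Belg.\ S\'er.\ A {\bf 38} (1986), 237--246.

\bibitem{Hu} J.~Huebschmann,
\emph{On the construction of $A_\infty$-structures},
Georgian Math.\ J.\ {\bf 17} (2010), 161--202; arXiv:0809.4791.

\bibitem{HK} J.~Huebschmann and T.~Kadeishvili,
\emph{Small models for chain algebras},
Math.\ Z.\ {\bf 207} (1991), 245--280.

\bibitem{JL} L.~Johansson and L.~Lambe,
\emph{Transferring algebra structures up to homology equivalence},
Math.\ Scand.\ {\bf 89} (2001), 181--200.

\bibitem{Ka} T.~Kadeishvili,
\emph{On the homology theory of fibre spaces},
Russian Math.\ Surveys {\bf 35}:3 (1980), 231--238.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman,
\emph{Homological mirror symmetry and torus fibrations},
in: Symplectic geometry and mirror symmetry (Seoul, 2000),
World Scientific, 2001, 203--263.

\bibitem{Ko} J.~Kop\v{r}iva,
\emph{On the homotopy transfer of $A_\infty$ structures},
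Arch.\ Math.\ (Brno) {\bf 53} (2017), 267--312; arXiv:1704.01857.

\bibitem{Ma} M.~Markl,
\emph{Transferring $A_\infty$ (strongly homotopy associative) structures},
Rend.\ Circ.\ Mat.\ Palermo (2) Suppl.\ {\bf 79} (2006), 139--151;
arXiv:math/0401007.

\bibitem{Me} S.A.~Merkulov,
\emph{Strong homotopy algebras of a K\"ahler manifold},
Internat.\ Math.\ Res.\ Notices (1999), no.~3, 153--164.

\bibitem{Pe} D.~Petersen,
\emph{A closer look at Kadeishvili's theorem},
Higher Structures {\bf 4}:2 (2020), 211--221.

\bibitem{St} J.~Stasheff,
\emph{Homotopy associativity of $H$-spaces I, II},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 108} (1963), 275--312.

\end{thebibliography}
}

\end{document}
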